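\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bo}{\boldsymbol{\omega}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}
\title{Quasi-Cyclic Codes with Asymptotically Optimal Weight Hierarchies over Every Finite Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known spectral bounds on the minimum distance of a quasi-cyclic code multiply a defining set bound by the distance of an eigencode. We prove a spectral bound on the generalized Hamming weights in which the contributions of different defining sets add up. It applies to the quasi-cyclic codes obtained by expanding Reed--Solomon codes over a subfield, and for a suitable basis it meets the Singleton bound asymptotically. For every finite field, including $\F_2$, every rate $R$, and every $\eps>0$, we construct in deterministic polynomial time quasi-cyclic codes of length $N$ and logarithmic index in which each subcode of dimension at least $N^{1-\gamma}$ has support larger than $(1-R-\eps)N$. Here $\gamma>0$ depends only on $\eps$ and the field. To our knowledge, these are the first explicit linear codes over a fixed field that reach the capacity of adversarial erasures with lists of subexponential size. They also give explicit linear schemes of optimal rate for the wiretap channel of type II.
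\end{abstract}

\section{Introduction}\label{sec:intro}

Randomly chosen quasi-cyclic codes have long been known to be asymptotically good \cite{CPW,Kasami}. It is much harder to point to a particular code and certify its parameters. Jensen in \cite{Jensen} estimated the minimum distance from the concatenated structure, and Lally in \cite{Lally} did so by passing to an extension field. Semenov and Trifonov in \cite{ST} introduced eigenvalues and eigencodes as a substitute for the zeros of a cyclic code. Their spectral method was developed in \cite{ZL,ELLOT}. Luo, Ezerman, Ling, and \"Ozkaya in \cite{LELO} showed how to use several sets of eigenvalues together, and they applied the resulting bound to design codes. It was carried over to quasi-twisted codes in \cite{Ozkaya}. The bounds of \cite{Jensen} and \cite{LELO} are minima of products of two distances. Such products stay well below the Singleton bound even when every factor comes from a maximum distance separable (MDS) code.

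Over a fixed field, no long code of positive rate $R<1$ has a minimum distance close to the Singleton bound. The rest of the \emph{weight hierarchy} $d_1<d_2<\cdots$ of Wei \cite{Wei} is not so restricted. A random linear code of length $N$ satisfies
\begin{equation}\label{goal}
d_r\geq(1-R-\eps)N
\end{equation}
as soon as $r$ exceeds a constant that depends on $\eps$, see \cite{Gur}. Inequality \eqref{goal} says that fewer than $(1-R-\eps)N$ erasures, wherever they are placed, leave fewer than $r$ information symbols undetermined.

Explicit constructions lag far behind. Algebraic geometry codes lose a term of at least $1/(\sqrt q-1)$ in their designed weights \cite{TV}, which is prohibitive for small $q$. The concatenated codes of Rudra and Uurtamo in \cite{RU} satisfy \eqref{goal} but use independent random inner codes. Chen, Cheraghchi, and Shagrithaya in \cite{CCS} built explicit \emph{ensembles} in which most members correct any given erasure pattern. The explicit codes of \cite{BDT} are nonlinear and have vanishing rate. Reed--Muller codes reach capacity when the erasures are random \cite{KKMPSU}. We know of no explicit family of binary linear codes of rate $0<R<1$ for which \eqref{goal} has been proved with $\eps$ arbitrarily small, even for $r=\eps N$.

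\smallskip
\noindent
\textbf{Our Contributions}

We study the classical quasi-cyclic codes that arise when each symbol of a Reed--Solomon code over $\F_{q^\ell}$ is written in a basis over $\F_q$.
\begin{enumerate}[leftmargin=*]
\item Theorem \ref{bound} bounds the dimension of the subcode supported on an \emph{arbitrary} set of coordinates. It holds for every basis and uses the conjugate sets of eigenvalues simultaneously.

\item Theorem \ref{main} is our main result. For every $q$ and $\eps$, a basis can be found in deterministic polynomial time such that \eqref{goal} holds at all rates and for all $r\geq N^{1-\gamma}$, where $\gamma=\Omega(\eps^4/\log q)$. Almost every basis has this property. The constant $1-R$ is the best possible for any linear code. By Proposition \ref{limit}, when $R>1/q$, the threshold on $r$ for these codes has to be at least a power of $N$.

\item We deduce explicit linear codes for list decoding from adversarial erasures up to capacity, and explicit linear schemes that attain the Ozarow--Wyner bound.
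\end{enumerate}

The closest earlier work is that of Hattori, McEliece, and Solomon in \cite{HMS} on subspace subcodes of Reed--Solomon codes. Their dimension formula covers the supports that are invariant under the cyclic shift, for which the problem splits over the cyclotomic cosets. A general support admits no such splitting, and we use derivatives in its place. Counting zeros with multiplicities is a standard tool \cite{DKSS}, and Guruswami and Kopparty in \cite{GK} used derivatives to control linear spaces of polynomials. The way in which $q$-ary digits enter our argument resembles channel polarization \cite{Arikan}.

\smallskip
\noindent
\textbf{Organization}

Section \ref{S2} fixes the notation. The new bound is proved in Section \ref{S3} and set against the earlier ones in Section \ref{S4}. Section \ref{S5} constructs the codes and proves the main theorem. Section \ref{S6} treats erasures and wiretapping. Section \ref{S7} lists what remains open.

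\section{Preliminaries}\label{S2}

Throughout, $q$ is a prime power and $[m]=\{1,\ldots,m\}$.

\subsection{Generalized Hamming Weights}

Let $\cc$ be a linear code of length $N$ over $\F_q$. For a set $W$ of coordinates, $\cc[W]$ is the subcode of all codewords that vanish outside $W$. For $1\leq r\leq\dim\cc$, the $r^{\rm th}$ \emph{generalized Hamming weight} is
\[
d_r(\cc)=\min\{|W|:\dim\cc[W]\geq r\}.
\]
Thus $d_1(\cc)$ is the minimum distance. By \cite{Wei}, the weights increase strictly and obey the Singleton bound
\begin{equation}\label{singleton}
d_r(\cc)\leq N-\dim\cc+r.
\end{equation}

\subsection{Quasi-Cyclic Codes and Their Eigenvalues}

We write a word of length $\ell n$ as an $n\times\ell$ array with rows $\mathbf c_0,\ldots,\mathbf c_{n-1}$. A linear code is \emph{quasi-cyclic} of index $\ell$ if it is closed under the cyclic shift of the rows. We do not require $\ell$ to be minimal. Let $\gcd(n,q)=1$. An $n^{\rm th}$ root of unity $\lambda$ is an \emph{eigenvalue} with \emph{eigenvector} $\mathbf v\neq\mathbf 0$ if $\sum_a\lambda^a\,\mathbf c_a\mathbf v^\top=0$ for every codeword. The \emph{eigencode} of a set $L$ of eigenvalues consists of the vectors in $\F_q^\ell$ that are orthogonal to all common eigenvectors of $L$. We recall the following bound for comparison only.

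\begin{thm}\label{old}{\rm\cite{LELO}}
Let $L_1,\ldots,L_t$ be sets of eigenvalues of a quasi-cyclic code $\cc$, with defining set bounds $d_{L_1}\geq\cdots\geq d_{L_t}$ and eigencodes $\mathbb C_1,\ldots,\mathbb C_t$. Then
\[
d_1(\cc)\geq\min\Big\{d_{L_1},\ d_{L_2}\,d_1(\mathbb C_1),\ \ldots,\ d_{L_t}\,d_1\Big(\bigcap_{i<t}\mathbb C_i\Big),\ d_1\Big(\bigcap_{i\leq t}\mathbb C_i\Big)\Big\}.
\]
\end{thm}

From now on, $K=\F_{q^\ell}$, $n=q^\ell-1$, and $N=\ell n$. Let $\alpha$ be a primitive element of $K$ and let $\Tr$ be the trace from $K$ to $\F_q$. Let $\bo=(\omega_1,\ldots,\omega_\ell)$ be a basis of $K$ over $\F_q$, with dual basis $(\omega_1^*,\ldots,\omega_\ell^*)$. For $k\in[n]$, we define
\[
\cc(\bo,k)=\{\mathbf c(f):f\in K[x],\ \deg f<k\},\qquad
\mathbf c(f)=\big(\Tr(\omega_t f(\alpha^a))\big)_{0\leq a<n,\ t\in[\ell]}.
\]
This code has length $N$, dimension $\ell k$, and rate $R=k/n$. It is quasi-cyclic because replacing $f(x)$ by $f(\alpha x)$ shifts the rows. We label row $a$ by the point $\beta=\alpha^a$, so that the coordinates are the pairs $(\beta,t)\in K^*\times[\ell]$.

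For $0\leq j<\ell$, the inner product of row $\beta$ of $\mathbf c(f)$ with $\mathbf v_j=\big((\omega_t^*)^{q^j}\big)_{t\in[\ell]}$ is $f(\beta)^{q^j}$. Hence $\mathbf v_j$ is a common eigenvector of the consecutive set $L_j=\{\alpha^{uq^j}:1\leq u\leq n-k\}$.

For $E\subseteq[\ell]$ and $J\subseteq\{0,\ldots,\ell-1\}$, we put
\begin{equation}\label{localspace}
\cN(E,J)=\Big\{(y_0,\ldots,y_{\ell-1})\in K^\ell:\ y_j=0\ \text{ for }j\in J,\ \ \sum_{j=0}^{\ell-1}\omega_t^{q^j}y_j=0\ \text{ for }t\in E\Big\}
\end{equation}
and $\nu(E,J)=\dim_K\cN(E,J)$. In the coordinates $z_t=\sum_j\omega_t^{q^j}y_j$, this is the space of vectors that vanish on $E$ and are orthogonal to $\mathbf v_j$ for all $j\in J$. It plays the role of a shortened eigencode, taken over $K$ instead of $\F_q$.

\subsection{Hasse Derivatives}

The Hasse derivatives $P^{(i)}$ of $P\in K[x]$ are defined by $P(x+z)=\sum_iP^{(i)}(x)z^i$. A point $\beta$ is a zero of $P$ of multiplicity at least $\mu$ exactly when $P^{(i)}(\beta)=0$ for all $i<\mu$. We need two identities. Let $0\leq i_0<q^j$. For all $P,f\in K[x]$ and every nonnegative multiple $i_1$ of $q^j$,
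\begin{equation}\label{hasse}
\big(Pf^{q^j}\big)^{(i_0)}=P^{(i_0)}f^{q^j}\qquad\text{and}\qquad\big(P^{(i_1)}\big)^{(i_0)}=P^{(i_1+i_0)}.
\end{equation}
The first holds because $f(x+z)^{q^j}\equiv f(x)^{q^j}\pmod{z^{q^j}}$. The second follows from the rule $(P^{(i_1)})^{(i_0)}=\binom{i_1+i_0}{i_0}P^{(i_1+i_0)}$, in which the binomial coefficient equals $1$ in $K$ by Lucas' theorem.

\section{A Spectral Bound for Generalized Hamming Weights}\label{S3}

To bound $\dim\cc[W]$, we combine the members of $\cc[W]$ with polynomial coefficients and inspect the derivatives of these coefficients, one point and one order at a time. By \eqref{hasse}, the conjugate $f^{q^j}$ behaves like a constant over each stretch of $q^j$ consecutive orders. Once a fraction of about $R$ of such a stretch has been inspected, the $j^{\rm th}$ conjugate contributes nothing new for the rest of it. We are free to choose the order of inspection.

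\begin{defn}\label{schedule}
Let $\cP\subseteq K^*$ with $|\cP|\geq k$, let $1\leq m<\ell$, and let $B=q^m$. A \emph{schedule} is a total order $\prec$ on $\cP\times\{0,\ldots,B-1\}$ such that $(\beta,i)\prec(\beta,i')$ whenever $i<i'$. For $j\in[m]$, the \emph{$j$-box} of $(\beta,i)$ is the set of pairs $(\beta',i')$ with $\lfloor i'/q^j\rfloor=\lfloor i/q^j\rfloor$. We say that $j$ is \emph{settled} at $(\beta,i)$ if at least $q^jk+B$ pairs in this box precede $(\beta,i)$. The set of all $j$ that are settled at $(\beta,i)$ is denoted by $J(\beta,i)$.
\end{defn}

\begin{thm}\label{bound}
Let $\cc=\cc(\bo,k)$ for an arbitrary basis $\bo$. Let $W\subseteq K^*\times[\ell]$ and $E_\beta=\{t\in[\ell]:(\beta,t)\notin W\}$. For every schedule,
\begin{equation}\label{newbound}
\dim\cc[W]\leq\frac1B\sum_{\beta\in\cP}\ \sum_{i=0}^{B-1}\nu\big(E_\beta,J(\beta,i)\big).
\end{equation}
\end{thm}

\begin{proof}
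Let $\mathbf c(f_1),\ldots,\mathbf c(f_r)$ be a basis of $\cc[W]$ over $\F_q$. Let $\mathcal M$ be the $K$-space of all tuples $\mathbf P=(P_1,\ldots,P_r)$ of polynomials in $K[x]$ of degree less than $B$. Its dimension is $rB$. For $\mathbf P\in\mathcal M$, we define
\[
G_{j,i}=\sum_{u=1}^rP_u^{(i)}f_u^{q^j}\in K[x]\qquad\text{and}\qquad
\mathbf y(\beta,i)=\big(G_{0,i}(\beta),\ldots,G_{\ell-1,i}(\beta)\big).
\]
Each $\mathbf y(\beta,i)$ is a $K$-linear function of $\mathbf P$. We establish three facts.

\smallskip\noindent
\textbf{Step 1:} \emph{The vector $\mathbf y(\beta,i)$ lies in $\cN(E_\beta,\emptyset)$.} Indeed, for $t\in E_\beta$,
\[
\sum_{j=0}^{\ell-1}\omega_t^{q^j}G_{j,i}(\beta)=\sum_{u=1}^rP_u^{(i)}(\beta)\,\Tr(\omega_tf_u(\beta))=0.
\]

\smallskip\noindent
\textbf{Step 2:} \emph{If $\mathbf y$ vanishes at all pairs that precede $(\beta,i)$, then $G_{j,i}=0$ for each $j\in J(\beta,i)$.} Let $i_1=q^j\lfloor i/q^j\rfloor$. By \eqref{hasse},
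\begin{equation}\label{der}
G_{j,\,i_1+i_0}=(G_{j,i_1})^{(i_0)}\qquad\text{for all }0\leq i_0<q^j.
\end{equation}
Fix $\beta'\in\cP$. The pairs at $\beta'$ that lie in the $j$-box and precede $(\beta,i)$ are the pairs $(\beta',i_1+i_0)$ with $0\leq i_0<\mu(\beta')$, for some $\mu(\beta')\leq q^j$. By \eqref{der}, the polynomial $G_{j,i_1}$ vanishes at $\beta'$ with multiplicity at least $\mu(\beta')$. Since $j$ is settled,
\[
\sum_{\beta'\in\cP}\mu(\beta')\geq q^jk+B>\deg G_{j,i_1}.
\]
Hence $G_{j,i_1}=0$, and \eqref{der} gives $G_{j,i}=0$.

\smallskip\noindent
\textbf{Step 3:} \emph{If $\mathbf y$ vanishes at all pairs, then $\mathbf P=\mathbf 0$.} Fix $\beta\in\cP$ and $j$. The polynomial $\sum_uf_u(\beta)^{q^j}P_u(x)$ has degree less than $B$. Its $i^{\rm th}$ derivative at $\beta$ is $G_{j,i}(\beta)=0$ for every $i<B$, so it is the zero polynomial. Multiplying by $\omega_t^{q^j}$ and summing over $j$ gives
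\[
\sum_{u=1}^r\Tr(\omega_tf_u(\beta))\,P_u(x)=0\qquad\text{for all }\beta\in\cP\text{ and }t\in[\ell].
\]
Since $|\cP|\geq k$, the restrictions of $\mathbf c(f_1),\ldots,\mathbf c(f_r)$ to $\cP\times[\ell]$ are linearly independent over $\F_q$. Their entries lie in $\F_q$, so they remain independent over $K$. Thus every $P_u$ is zero.

\smallskip
We now start from $\mathcal M$ and impose the conditions $\mathbf y(\beta,i)=\mathbf 0$ in the order of the schedule. By Steps 1 and 2, on the subspace reached just before $(\beta,i)$, the map $\mathbf y(\beta,i)$ takes its values in $\cN(E_\beta,J(\beta,i))$. The dimension therefore drops by at most $\nu(E_\beta,J(\beta,i))$ at that pair. By Step 3, it drops by $rB$ in total, which proves \eqref{newbound}.
\end{proof}

\begin{example}\label{ex}
Let $\cP=K^*$ and order the pairs by $i$, breaking ties in any fixed way. Then $j$ is settled as soon as the fractional part of $i/q^j$ reaches $R+B/(nq^j)$.

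Let $W$ be the first column. The space $\cN(E_\beta,\emptyset)$ is spanned by $\big((\omega_1^*)^{q^j}\big)_j$, which has no zero entry. Hence \eqref{newbound} is at most $n$ times the proportion of those $i$ for which no fractional part reaches its threshold. Here $\cc[W]$ is a BCH code, and its exact dimension is the number of $e\in\{0,\ldots,n-1\}$ for which all the fractional parts of $eq^j/n$ are below $R$. Theorem \ref{bound} leads to the same kind of condition on digits without using the symmetry of $W$.\hfill$\blacksquare$
\end{example}

\section{Comparison Results}\label{S4}

Applied to $\cc(\bo,k)$ and the set $L_0$, Theorem \ref{old} gives $d_1\geq n-k+1$. This is a vanishing fraction of the length $\ell n$. The next result shows that no estimate of the minimum distance can do much better, and that the first polynomially many weights are all small.

\begin{prop}\label{limit}
For every $R_0>1/q$, there is $\gamma_0>0$ with the following property. If $\ell$ is large, $\bo$ is any basis, and $k\geq R_0n$, then $d_r(\cc(\bo,k))\leq n$ for all $r\leq n^{\gamma_0}$.
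\end{prop}

\begin{proof}
Choose $a\geq2$ with $(1+2q^{-a})/q<R_0$. Consider the strings of $\ell$ digits from $\{0,1\}$ in which any two ones are at cyclic distance at least $a$. Let $\mathcal E$ be the set of integers that they represent in base $q$. Then $|\mathcal E|\geq2^{\lfloor\ell/a\rfloor}$, and $\mathcal E$ is closed under multiplication by $q$ modulo $n$. Its elements are at most $q^{\ell-1}(1+2q^{-a})$, which is less than $k$ for large $\ell$.

The polynomials $g=\sum_{e\in\mathcal E}g_ex^e$ with $g_{qe\bmod n}=g_e^q$ take values in $\F_q$ on $K^*$. They form an $\F_q$-space of dimension $|\mathcal E|$. Each codeword $\mathbf c(\omega_1^*g)$ is supported on the first column.
\end{proof}

One may try to design other codes around Theorem \ref{old}, as is done in \cite{LELO}. Suppose that all the ingredients are MDS and that each set $L_i$ contributes one eigenvector. The $i^{\rm th}$ product is then $i\,d_{L_i}$. Making all the products at least $\delta\ell n$ costs about
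\[
\sum_{i=1}^\ell\min\{n,\delta\ell n/i\}\approx\Big(\delta+\delta\ln\frac1\delta\Big)\ell n
\]
parity checks. This is the Blokh--Zyablov trade-off \cite{BZ} for MDS components. For $\delta=1/2$ it leaves a rate of about $0.153$.

In \eqref{newbound}, by contrast, the settled indices accumulate at each pair, so the sets $L_j$ act additively. We shall see that this certifies relative weight $\delta$ at any rate below $1-\delta$, and over any field. The price is that the guarantee starts at $r=N^{1-\gamma}$ instead of $r=1$.

\section{Quasi-Cyclic Codes with Designed Weight Hierarchies}\label{S5}

To use Theorem \ref{bound}, we need a basis for which $\nu(E,J)$ vanishes when $E$ and $J$ are large. We also need a schedule that settles more indices at the points where $E_\beta$ is smaller.

\subsection{Regular Bases}

\begin{defn}\label{regular}
Let $s$ be a positive integer. A pair $(E,J)$ is \emph{$s$-admissible} if $|E|+|J|\geq\ell+\ell/s$ and $J$ contains $4s$ consecutive integers. The basis $\bo$ is \emph{$s$-regular} if $\nu(E,J)=0$ for every $s$-admissible pair.
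\end{defn}

\begin{lem}\label{basis}
A uniformly random basis is $s$-regular with probability at least $1-2^{-\ell}$. An $s$-regular basis can be found deterministically in time $q^{O(\ell)}$.
\end{lem}

\begin{proof}
We choose $\omega_1,\ldots,\omega_\ell$ in turn, each uniformly outside the span of its predecessors. There are at least $q^{\ell-1}$ candidates at each step. Fix an admissible pair $(E,J)$ and let $\Omega_t=\cN(E\cap[t],J)$. This space depends only on $\omega_1,\ldots,\omega_t$, and $\dim\Omega_0=\ell-|J|$. Call step $t$ \emph{idle} for the pair if $t\in E$ and $\Omega_t=\Omega_{t-1}\neq\{\mathbf 0\}$.

Suppose that $\mathbf 0\neq\mathbf y\in\Omega_{t-1}$. Step $t$ can be idle only if $\omega_t$ is a root of $\sum_jy_jz^{q^j}$. We count the roots as for Gabidulin codes \cite{Gabidulin}. Replacing $z$ by a conjugate shifts the coefficients cyclically, so we may assume that $4s$ zero coefficients of $\mathbf y$ come last. The polynomial is then nonzero of degree at most $q^{\ell-4s-1}$. Hence step $t$ is idle with conditional probability at most $q^{-4s}$.

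Let $\Phi_t$ be the sum of $q^{4s\iota}$ over all admissible pairs, where $\iota$ is the number of idle steps for the pair among the first $t$. Then $\Phi_0\leq4^\ell$. Given the earlier choices, the expectation of $\Phi_t$ is at most $2\Phi_{t-1}$. Thus $\mathbb E\,\Phi_\ell\leq8^\ell$.

If $\nu(E,J)>0$ for some admissible pair, then fewer than $\ell-|J|$ steps lowered the dimension. More than $|E|+|J|-\ell\geq\ell/s$ steps were therefore idle, and $\Phi_\ell\geq q^{4\ell}\geq16^\ell$. Markov's inequality gives the first assertion.

For the second, we choose at each step a candidate that minimizes $\Phi_t$. This keeps $\Phi_\ell\leq8^\ell<16^\ell$. Each step examines at most $q^\ell$ candidates and $4^\ell$ pairs by linear algebra.
\end{proof}

\subsection{Sharing the Redundancy among the Rows}

We shall cut the indices $j$ into $s$ phases. In each phase, a point is early, middle, or late. Early points are inspected first and may see no index settled. Late points see every index settled, and middle points see a proportion of them settled. In the next lemma, $x_\beta$ is the number of unsettled phases that the point $\beta$ can afford.

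\begin{lem}\label{fill}
Let $s$ be a positive integer, let $\cP$ be a finite set, and let $\kappa>0$. Suppose that real numbers $1\leq x_\beta<s$ satisfy $\sum_{\beta\in\cP}(x_\beta-1)\geq s\kappa$. Then there are partitions $\cP=A_\phi\sqcup M_\phi\sqcup Z_\phi$ and numbers $\theta_\phi\in[0,1]$, for $\phi\in[s]$, with the following properties.
\begin{enumerate}[(a)]
\item $M_1=\cP$ and $\theta_1=\kappa/|\cP|$. The sets $A_\phi$ and $Z_\phi$ are nondecreasing in $\phi$.
\item $|A_\phi|+\theta_\phi|M_\phi|\geq\kappa$ for each $\phi$.
\item If $\sigma_\phi$ is the function equal to $1$, $\theta_\phi$, $0$ on $A_\phi$, $M_\phi$, $Z_\phi$, respectively, then $\sum_{\phi=1}^s\sigma_\phi(\beta)\leq x_\beta$ for each $\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
We proceed by induction on $\phi$, starting from $M_1=\cP$. Let $\psi=s-\phi+1$ be the number of remaining phases and let $x_\beta(\phi)=x_\beta-\sum_{\phi'<\phi}\sigma_{\phi'}(\beta)$. For $\phi>1$, a point of $M_{\phi-1}$ moves to $A_\phi$ if $x_\beta(\phi)\geq\psi$, moves to $Z_\phi$ if $x_\beta(\phi)<1$, and stays in $M_\phi$ otherwise. No other point moves. In particular, $1\leq x_\beta(\phi)<\psi$ on $M_\phi$. We set $\theta_\phi=0$ if $|A_\phi|\geq\kappa$, and $\theta_\phi=(\kappa-|A_\phi|)/|M_\phi|$ otherwise.

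We claim that, as long as $|A_\phi|<\kappa$,
\begin{equation}\label{inv}
\psi|A_\phi|+\sum_{\beta\in M_\phi}\big(x_\beta(\phi)-1\big)\geq\psi\kappa.
\end{equation}
This inequality implies $|A_\phi|+|M_\phi|\geq\kappa$, so that $\theta_\phi$ is well defined and at most $1$.

For $\phi=1$, \eqref{inv} is the hypothesis. Suppose that it holds for $\phi$. Subtracting $|A_\phi|+\theta_\phi|M_\phi|=\kappa$ gives
\[
(\psi-1)|A_\phi|+\sum_{\beta\in M_\phi}\big(x_\beta(\phi+1)-1\big)\geq(\psi-1)\kappa.
\]
Moving a point to $Z_{\phi+1}$ removes a negative term. Moving it to $A_{\phi+1}$ replaces a term smaller than $\psi-1$ by $\psi-1$. Hence \eqref{inv} holds for $\phi+1$.

Properties (a) and (b) now follow from the construction. For (c), an early point can afford all the remaining phases, a middle point can afford the current one, and a late point spends nothing.
\end{proof}

\subsection{The Main Theorem}

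We use McDiarmid's inequality \cite{McDiarmid}. If a function of $h$ independent random variables changes by at most $b$ when any one variable is altered, then it exceeds its mean by $\lambda$ or more with probability at most $\exp(-2\lambda^2/(hb^2))$.

\begin{prop}\label{estimate}
Let $s\geq10$ be an integer, let $\bo$ be $s$-regular, and let $\cc=\cc(\bo,k)$ with $k\in[n]$. If $|W|\leq(1-R-9/s)N$, then
\[
\dim\cc[W]\leq sN\exp\Big(-\frac{\ell}{27s^4}\Big).
\]
\end{prop}

\begin{proof}
The claim is trivial unless $\ell>27s^4$, which we assume.

\smallskip\noindent
\textbf{Step 1: Parameters.} Let $b$ be the least integer with $q^b\geq s$. Then $b<s$ and $b^2\leq2s$. We put
\[
h=\Big\lfloor\frac{\ell-b-1}{s}\Big\rfloor,\qquad m=sh,\qquad B=q^m,\qquad\kappa=k+\frac ns.
\]
Then $h\geq26s^3$ and $sh\leq\ell\leq(s+1)h$. Also $B\leq q^{\ell-1-b}\leq n/s$. Hence $q^j\kappa$ preceding pairs in a $j$-box are enough to settle $j$.

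Let $x_\beta=|E_\beta|/h-7$ and $\cP=\{\beta\in K^*:x_\beta\geq1\}$. We have $x_\beta\leq s-6$ and $\sum_{\beta\in K^*}|E_\beta|=N-|W|\geq\ell(k+9n/s)$. Therefore
\[
\sum_{\beta\in\cP}(x_\beta-1)\geq\sum_{\beta\in K^*}(x_\beta-1)\geq s\Big(k+\frac{9n}s\Big)-8n=s\kappa.
\]
Thus Lemma \ref{fill} applies. The same inequality gives $(s-7)|\cP|\geq s\kappa$, so that $|\cP|\geq k$ and $\theta_1\leq1-7/s$.

\smallskip\noindent
\textbf{Step 2: The schedule.} Let $\chi_\phi(\beta)$ equal $-1$, $0$, $1$ on $A_\phi$, $M_\phi$, $Z_\phi$, respectively. We write $i<B$ in base $q^h$ as $(I_1,\ldots,I_s)$, with $I_1$ the most significant digit. The pairs $(\beta,i)$ are ordered lexicographically by
\[
\big(\chi_1(\beta),\,I_1,\,\chi_2(\beta),\,I_2,\,\ldots,\,\chi_s(\beta),\,I_s\big),
\]
with ties broken by a fixed order on $\cP$. This is a schedule.

Each $j\in[m]$ has a unique expression $j=(s-\phi)h+\eta$ with $\phi\in[s]$ and $\eta\in[h]$. Let $\xi_\eta(I)$ be the fractional part of $I/q^\eta$. We claim that $j$ is settled at $(\beta,i)$ if
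\begin{equation}\label{rule}
\beta\in Z_\phi,\qquad\text{or}\qquad\beta\in M_\phi\ \text{ and }\ \xi_\eta(I_\phi)\geq\theta_\phi.
\end{equation}
The $j$-box consists of the pairs that agree with $(\beta,i)$ in $I_1,\ldots,I_{\phi-1}$ and in $\lfloor I_\phi/q^\eta\rfloor$. It has $q^j$ pairs at each point. By Lemma \ref{fill}(a), the string $(\chi_1,\ldots,\chi_\phi)$ is zero on $M_\phi$. Its first nonzero entry is $-1$ on $A_\phi$ and $1$ on $Z_\phi$. Within the box, all pairs at points of $A_\phi$ therefore come first, followed by those of $M_\phi$, and then by those of $Z_\phi$.

If $\beta\in Z_\phi$, then at least $q^j(|A_\phi|+|M_\phi|)$ pairs of the box precede $(\beta,i)$. If $\beta\in M_\phi$, then each point of $M_\phi$ has $q^j\xi_\eta(I_\phi)$ pairs in the box with a smaller $\phi^{\rm th}$ digit. At least $q^j(|A_\phi|+\xi_\eta(I_\phi)|M_\phi|)$ pairs then precede $(\beta,i)$. In both cases of \eqref{rule}, Lemma \ref{fill}(b) shows that the count is at least $q^j\kappa$. This proves the claim.

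\smallskip\noindent
\textbf{Step 3: The phases $\phi\geq2$.} Fix $\beta\in\cP$ and let $i$ be uniformly random. Then $I_1,\ldots,I_s$ are independent, and each has $h$ independent uniform $q$-ary digits.

For $\eta\geq b$, let $\tilde\xi_\eta(I)\leq\xi_\eta(I)$ be the truncation of $\xi_\eta(I)$ to $b$ places in base $q$. It depends only on the digits of $I$ in positions $\eta-b,\ldots,\eta-1$, and it is uniform on the multiples of $q^{-b}$ in $[0,1)$. Hence
\begin{equation}\label{trunc}
\Pr[\tilde\xi_\eta(I_\phi)<\theta_\phi]\leq\theta_\phi+1/s.
\end{equation}
The number of $\eta\in\{b,\ldots,h\}$ with $\tilde\xi_\eta(I_\phi)<\theta_\phi$ changes by at most $b$ when one digit is altered. By McDiarmid's inequality, it exceeds $(\theta_\phi+2/s)h$ with probability at most $\exp(-2h/(sb)^2)\leq e^{-h/s^3}$. There are fewer than $h/s$ values $\eta<b$. So, outside an event $\mathcal B$ of probability at most $(s-1)e^{-h/s^3}$,
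\[
\big|\{\eta\in[h]:\xi_\eta(I_\phi)<\theta_\phi\}\big|\leq(\theta_\phi+3/s)h\qquad\text{for all }2\leq\phi\leq s.
\]
We take $\mathcal B$ to be the event that one of these inequalities fails. It depends only on $I_2,\ldots,I_s$.

Let $J'$ be the set of indices $j$ in the phases $\phi\geq2$ that satisfy \eqref{rule}. It also depends only on $I_2,\ldots,I_s$. Outside $\mathcal B$, at most $(\sigma_\phi(\beta)+3/s)h$ indices of phase $\phi$ are missing from $J'$. By Lemma \ref{fill}(c), $|J'|\geq(s-1)h-x_\beta h-3h$. Since $|E_\beta|=(x_\beta+7)h$, we obtain
\[
|E_\beta|+|J'|\geq(s+3)h\geq\ell+\ell/s.
\]
Adding any $4s$ consecutive indices to $J'$ thus gives an admissible pair. By regularity, no nonzero vector of $\Omega=\cN(E_\beta,J')$ has $4s$ consecutive zero entries. In particular, $\dim\Omega\leq4s$.

\smallskip\noindent
\textbf{Step 4: The first phase.} We condition on values of $I_2,\ldots,I_s$ outside $\mathcal B$. Among the digits of $I_1$ we select $g=\lfloor h/(4s+b)\rfloor\geq h/(6s)$ disjoint segments, each made of $4s+b$ consecutive digits. A segment determines $\tilde\xi_\eta(I_1)$ for $4s$ consecutive values of $\eta$, which correspond to $4s$ consecutive indices $j=(s-1)h+\eta$.

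We reveal the segments one at a time and maintain a subspace $\Omega'$, initially equal to $\Omega$. If $\Omega'\neq\{\mathbf 0\}$, then by Step 3 one of the $4s$ coordinates $y_j$ attached to the next segment is not identically zero on $\Omega'$. We pick such a $j$ before revealing the segment. By \eqref{trunc} and $\theta_1\leq1-7/s$, we have $\tilde\xi_\eta(I_1)\geq\theta_1$ with conditional probability at least $1/s$. In that event $j$ is settled by \eqref{rule}, because $\beta\in M_1$, and we replace $\Omega'$ by its subspace on which $y_j=0$.

As $\dim\Omega'\leq4s$, each segment multiplies the expected dimension of $\Omega'$ by at most $1-1/(4s^2)$. The final $\Omega'$ contains $\cN(E_\beta,J(\beta,i))$. Using the trivial bound $\nu\leq\ell$ on $\mathcal B$, we arrive at
\[
\frac1B\sum_{i=0}^{B-1}\nu\big(E_\beta,J(\beta,i)\big)\leq\ell(s-1)e^{-h/s^3}+4s\,e^{-h/(24s^3)}\leq s\ell\,e^{-\ell/(27s^4)}.
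\]
The last inequality uses $4s\leq\ell$ and $h\geq\ell/(s+1)\geq\ell/(1.1s)$. Summing over the at most $n$ points of $\cP$ and applying Theorem \ref{bound} completes the proof.
\end{proof}

\begin{thm}\label{main}
Let $q$ be a prime power and let $0<\eps<1$. Put $s=\lceil9/\eps\rceil$ and $\gamma=1/(60s^4\ln q)$. For every sufficiently large $\ell$, one can find, in deterministic time polynomial in $N=\ell(q^\ell-1)$, a basis $\bo$ with the following property. For every $k\in[q^\ell-1]$, the quasi-cyclic code $\cc=\cc(\bo,k)$ of length $N$, index $\ell$, and rate $R=k/(q^\ell-1)$ satisfies
\begin{equation}\label{final}
(1-R-\eps)N+r-r_0\ <\ d_r(\cc)\ \leq\ (1-R)N+r\qquad\text{for all }r_0\leq r\leq RN,
\end{equation}
where $r_0=\lceil N^{1-\gamma}\rceil$. All but a fraction $2^{-\ell}$ of the bases have this property.
\end{thm}

\begin{proof}
Let $\bo$ be an $s$-regular basis, as supplied by Lemma \ref{basis}. Since $N<q^{2\ell}$, Proposition \ref{estimate} shows that every $W$ with $|W|\leq(1-R-\eps)N$ satisfies
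\begin{equation}\label{residual}
\dim\cc[W]\leq sN^{1-1/(54s^4\ln q)}<N^{1-\gamma}
\end{equation}
once $\ell$ is large. Hence $d_{r_0}(\cc)>(1-R-\eps)N$ whenever $r_0\leq RN$. The lower bound in \eqref{final} follows because the weights increase strictly. The upper bound is \eqref{singleton}.
\end{proof}

\begin{remark}
The parameter $s$ may grow with $\ell$. With $s=\lfloor\ell^{1/5}\rfloor$, Lemma \ref{basis} and Proposition \ref{estimate} give a single explicit family over each field such that $d_r\geq(1-R-O(\ell^{-1/5}))N$ for all $r\geq N\exp(-\Omega(\ell^{1/5}))$.
\end{remark}

\begin{remark}
The small minimum distance in Proposition \ref{limit} is easy to repair. We encode each row systematically by an $[\ell+\lceil\eps\ell\rceil,\ell]_q$ code of distance $\Omega_\eps(\ell)$, which Varshamov's greedy method finds in time $q^{O(\ell)}$. The new code is quasi-cyclic. Appending coordinates lowers no generalized weight, and the minimum distance becomes $\Omega_\eps(\ell(n-k+1))$. For fixed $0<R<1$, the family is then asymptotically good and still within $O(\eps)$ of the Singleton bound from $r_0$ onward.
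\end{remark}

\section{Connections to Erasure List Decoding and Wiretap Channels}\label{S6}

Throughout this section, $\cc$ is a code from Theorem \ref{main}.

Suppose that an adversary erases a set $W$ of coordinates. The codewords that agree with the remaining symbols form a coset of $\cc[W]$. Inequality \eqref{residual} thus has the following meaning.

\begin{cor}\label{erasure}
After any pattern of at most $(1-R-\eps)N$ erasures, the consistent codewords of $\cc$ form an affine space of dimension less than $N^{1-\gamma}$. Gaussian elimination finds this space in polynomial time.
\end{cor}

For every linear code of rate $R$, erasing $(1-R+\eps)N$ coordinates leaves at least $q^{\eps N}$ candidates. The codes of Theorem \ref{main} therefore reach the largest fraction of erasures at which subexponential lists are possible.

In the wiretap channel of type II of Ozarow and Wyner \cite{OW}, an eavesdropper reads $\mu N$ of the $N$ transmitted symbols, in positions of her choice. A leakage of $o(N)$ symbols is impossible at rates above $1-\mu$, and random linear coset codes achieve it at all smaller rates. Cheraghchi, Didier, and Shokrollahi in \cite{CDS} gave explicit schemes of optimal rate, with a stronger secrecy guarantee, by means of nonlinear extractors. Theorem \ref{main} makes the original linear scheme explicit.

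\begin{cor}\label{wiretap}
Let $G$ be a generator matrix of $\cc$. Encode a uniformly random message $\mathbf m\in\F_q^{RN}$ as a uniformly random $\mathbf x\in\F_q^N$ with $G\mathbf x^\top=\mathbf m^\top$. If $R\leq1-\mu-\eps$, then any fixed $\mu N$ entries of $\mathbf x$ carry fewer than $N^{1-\gamma}$ $q$-ary units of information about $\mathbf m$.
\end{cor}

\begin{proof}
The vector $\mathbf x$ is uniform on $\F_q^N$. The mutual information between two linear images of it is the dimension of the intersection of the two row spaces. For $\mathbf m$ and the restriction of $\mathbf x$ to $W$, this intersection is $\cc[W]$. We conclude by \eqref{residual}.
\end{proof}

\section{CONCLUDING REMARKS}\label{S7}

The eigenvalues of a quasi-cyclic code carry more information than products of distances can extract. For subfield images of Reed--Solomon codes in a regular basis, they determine the weight hierarchy up to $\eps N$, apart from its first $N^{1-\gamma}$ terms. From that point on, an explicit binary code behaves asymptotically like an MDS code.

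Three questions remain open. First, our lists have subexponential size, whereas random linear codes need only constant size. By Proposition \ref{limit}, closing this gap requires other codes, perhaps subcodes of the present ones. Second, our index grows logarithmically with the length. Reaching a fixed index by this method calls for a substitute for regularity in bases that have a cyclic symmetry of their own. We make no claim about the old problem of whether cyclic codes are asymptotically good. Third, the proof of Theorem \ref{bound} takes linear combinations of codewords with a common support. It therefore treats erasures only, and an analogue for errors would need a new idea.

\end{document}
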